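\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\oo[1]{\mathbin{{}_{(#1)}}}
\newcommand\Gm{\mathbb G_{\mathrm m}}

\title[A Burnside theorem over a linear algebraic group]
{A Burnside theorem for conformal algebras over an arbitrary linear algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group over an algebraically closed field of
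any characteristic, and let $M$ be a finitely generated $\Bbbk[G]$-module.
We show that an irreducible conformal subalgebra of $\Cend M$ agrees, up to
torsion along the boundary of a homogeneous space $G/K$, with the invariants
of a central extension of $K$ in a left ideal of $\Cend M$. The torsion
vanishes for all such subalgebras exactly when the identity component of $G$
is unipotent. We deduce a description of the simple associative conformal
algebras over $G$ with a finite faithful representation, and a solution of
Kolesnikov's problem on irreducible subalgebras of $\Cend_n$ in several
variables.
\end{abstract}

\maketitle

\subsection*{Introduction}

Conformal algebras arose in \cite{K1} as an algebraic form of the operator
product expansion. In their representation theory the place of the matrix
algebra is taken by the algebra $\Cend_n$ of conformal endomorphisms of
$\Bbbk[x]^n$, $\mathrm{char}\,\Bbbk=0$. Its elements are polynomial
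matrices $a(x,y)$, acting on columns by
\[
 (a(\lambda)u)(x)=a(x,x+\lambda)\,u(x+\lambda),\quad \lambda\in\Bbbk .
\]
Unlike a matrix algebra, $\Cend_n$ has proper irreducible subalgebras.
V.~Kac conjectured that these are left ideals of full rank and conjugates of
the current algebra $\mathbb M_n(\Bbbk[x-y])$. Several cases were settled by
Boyallian, Kac and Liberati \cite{BKL}, and the whole conjecture by
Kolesnikov~\cite{Ko1}.

In \cite{Ko2}, Kolesnikov replaced the affine line with a linear algebraic
group $G$, and $\Bbbk[x]$ with $H=\Bbbk[G]$. The main theorem of that paper
\cite[Theorem~4]{Ko2} says that an irreducible subalgebra
$C\subseteq\Cend_n$ becomes an essential left ideal $HC$ after it is
multiplied by all operators from $H$. This does not determine $C$: already
for the line, the current algebra and $\Cend_n$ give the same ideal. The
algebras $C$ themselves were described in \cite{Ko2} for finite groups. For
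$G=\mathbb A^m$, $m>1$, their description is Problem~1 in
\cite[Section~5]{Ko3}, and we know of no earlier solution. Two other results
are close to our subject. Simple algebras that are finitely generated over
$H$ were classified in \cite{Ko4} when the identity component $G^\circ$ is
$\mathbb A^1$; the case $G^\circ=\Gm$ was left open there. Retakh \cite{Re}
classified a family of simple unital pseudo-algebras over an enveloping
algebra by means of Lie subalgebras and 2-cocycles.

Here we recover $C$ from $HC$ by a form of Galois theory. The group $G$, the
characteristic, and the finitely generated $H$-module $M$ are arbitrary.
The right translations that fix the traces of all elements of an irreducible
$C\subseteq\Cend M$ form a subgroup scheme $K\subseteq G$. We prove that the
semilinear transformations of $M$ commuting with $C$ form a central
extension $\Gamma$ of $K$ by $\Gm$, and that the quotient of the inclusion
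\[
 C\subseteq (HC)^\Gamma
\]
is supported on the boundary of an affine embedding of $G/K$. This leads to
a necessary and sufficient condition for irreducibility
(Theorem~\ref{thm:main}). The algebra $C$ is simple precisely when $G/K$ is
affine and $C=(HC)^\Gamma$ (Theorem~\ref{thm:simple}). That is always so if
$G^\circ$ is unipotent. For every other group, arbitrary submodules of a
nonzero free $H$-module occur at the boundary, so equality cannot be claimed
in general (Theorem~\ref{thm:unip} and Example~\ref{ex:boundary}).

As applications, we describe the simple associative conformal algebras with
a finite faithful representation over any $G$ (Theorem~\ref{thm:ffr}), and
we list the irreducible subalgebras of $\Cend_n$ when $G^\circ$ is unipotent
and $\mathrm{char}\,\Bbbk=0$ (Theorem~\ref{thm:list}). The list solves the
problem from \cite{Ko3}, and it includes the known answers for $\mathbb A^1$
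and for finite groups.

The first step of the proof is the density argument of \cite{Ko2}. The other
borrowed tools are the absorption of traces by alternating polynomials,
which goes back to Razmyslov \cite{Ra} (see also \cite{Zu}), the usual proof
of the Skolem--Noether theorem, and faithfully flat descent.

\subsection{Conformal endomorphisms of a finitely generated module}

The field $\Bbbk$ is algebraically closed, and $\otimes$ means
$\otimes_\Bbbk$. The group $G$ is reduced but may be disconnected, and
$g\in G$ means a $\Bbbk$-point. A product of two subspaces is the linear
span of the products of their elements. For $h\in H=\Bbbk[G]$ put
$(L_gh)(x)=h(gx)$, so that $L_zL_g=L_{gz}$. A subspace of $H$ is
{\em $G$-stable\/} if all $L_g$ preserve it. Such a subspace is a union of
finite-dimensional $G$-stable ones, and its zero set is invariant under left
translations. Hence
\begin{equation}\label{eq:unit}
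 HU=H\quad\text{for every $G$-stable subspace } 0\ne U\subseteq H .
\end{equation}

We use the terminology of \cite{Ko2}. An associative {\em conformal algebra
over $G$} is an $H$-module, with action written $h\cdot a$, together with
bilinear products $a\oo{g}b$ that are regular in $g\in G$ and satisfy
\begin{gather*}
 (h\cdot a)\oo{g}b=h(g^{-1})(a\oo{g}b),\qquad
 a\oo{g}(h\cdot b)=L_gh\cdot(a\oo{g}b),\\
 a\oo{g}(b\oo{z}c)=(a\oo{g}b)\oo{zg}c .
\end{gather*}
Equivalently, it is an associative $H$-pseudo-algebra \cite{BDK}.
Subalgebras and ideals are $H$-submodules, and ideals are two-sided unless
stated otherwise. A simple algebra is required to have a nonzero product.

Let $M$ be a nonzero finitely generated $H$-module and $M^*=\Hom_H(M,H)$.
The conformal algebra $\Cend M$ consists of the maps
$a:G\to\End_\Bbbk M$ such that $g\mapsto a(g)u$ is regular for all $u\in M$
and $a(g)(hu)=(L_gh)\,a(g)u$. Its operations are
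\[
 (h\cdot a)(g)=h(g^{-1})a(g),\qquad (a\oo{g}b)(z)=a(g)b(zg^{-1}).
\]
There is a second action of $H$, written {\em without a dot\/}:
$(ha)(g)u=h\,(a(g)u)$. It commutes with the first, and
\begin{equation}\label{eq:second}
 (ha)\oo{g}b=h(a\oo{g}b),\qquad a\oo{g}(hb)=(L_gh)(a\oo{g}b).
\end{equation}
Expressions such as $HC$ always refer to the second action.

\begin{lem}\label{lem:tensor}
The rule $(u\otimes\nu)(g)v=L_g(\nu(v))\,u$ identifies $M\otimes M^*$ with
$\Cend M$. If $M\otimes M^*$ is viewed as a module over the algebra
$H\otimes H$ of functions of $(x,y)\in G\times G$, then
\begin{equation}\label{eq:tensor}
 ha=h(x)a,\qquad h\cdot a=h(xy^{-1})a,\qquad
 a\oo{g}(u\otimes\nu)=a(g)u\otimes\nu .
\end{equation}
\end{lem}

\begin{proof}
Regard $M\otimes H$ as a module over the functions of $(x,g)$. A conformal
endomorphism is a linear map $M\to M\otimes H$ that turns multiplication by
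$h$ into multiplication by $h(gx)$. The substitution $y=gx$ is an
automorphism of $G\times G$ over the first factor. It identifies $\Cend M$
with $\Hom_H(M,M\otimes H)$, where $H$ now acts on the second tensor factor
only. This space is $M\otimes M^*$, because $M$ is finitely generated.
Formulas \eqref{eq:tensor} follow by evaluating both sides.
\end{proof}

For the module of columns $M_n=H^n$, the algebra $\Cend_n=\Cend M_n$ thus
consists of matrices $a(x,y)$, and $(a(g)u)(x)=a(x,gx)u(gx)$.

\begin{defn}
A nonzero subalgebra $C\subseteq\Cend M$ is {\em irreducible\/} if $0$ and
$M$ are the only $H$-submodules invariant under all $a(g)$, $a\in C$,
$g\in G$. A submodule $N\subseteq M^*$ is {\em total\/} if the kernels of its
elements have zero intersection.
\end{defn}

For a subalgebra $C$ put $C(g)=\{a(g)\mid a\in C\}$ and
$W=\sum_g HC(g)$. Then $C(g)C(z)\subseteq C(zg)$, so $W$ is a subalgebra of
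$\End_\Bbbk M$, and $HW=WH=W$. We let $W$ act on $M\otimes M^*$ through the
first factor. For $M=M_n$, part~2 below is the main theorem of \cite{Ko2},
whose proof we adapt.

\begin{prop}\label{prop:dense}
{\rm 1.} If $N\subseteq M^*$ is total, then the left ideal $M\otimes N$ is
irreducible, and so is every subalgebra $C$ with $HC=M\otimes N$.

{\rm 2.} If $C$ is irreducible, then $M$ is a simple $W$-module,
$\End_WM=\Bbbk$, and $HC=M\otimes N$ for a total submodule $N$.

{\rm 3.} If $I$ is a nonzero ideal of an irreducible $C$, then $HI=HC$.
\end{prop}

\begin{proof}
1. Given $v\ne0$, choose $\nu\in N$ with $\nu(v)\ne0$. By \eqref{eq:unit},
the vectors $L_g(\nu(v))u$, $g\in G$, $u\in M$, span $M$. Finally, $C$ and
$HC$ have the same invariant submodules.

2. The invariant submodule $\{u\mid Wu=0\}$ is proper, hence zero. So for
$u\ne0$ the invariant submodule $Wu$ equals $M$. If $\varphi\in\End_WM$ and
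$w\in W$, then $\varphi(hwu)=hw\varphi(u)=h\varphi(wu)$, i.e., $\varphi$ is
$H$-linear. The division algebra $\End_WM$ therefore acts unitally on a
nonzero finite-dimensional space $M/\mathfrak mM$, where $\mathfrak m$ is a
suitable maximal ideal of $H$. Thus $\End_WM=\Bbbk$.

By the density theorem, every $W$-submodule of $M\otimes M^*$ has the form
$M\otimes N$ for a subspace $N$. This applies to $HC$. The functions $h(x)$
and $h(xy^{-1})$ preserve $HC$ and generate $H\otimes H$, so $N$ is a
submodule. It is total, since a vector killed by $N$ is killed by $W$.

3. In the same way $HI=M\otimes N'$ with $0\ne N'\subseteq N$. Take
$\nu'\in N'$ and $v\in M$ with $\nu'(v)\ne0$. By \eqref{eq:second}, $HI$ is
an ideal of $HC$, so it contains
\[
 (u\otimes\nu')\oo{g}(v\otimes\nu)=L_g(\nu'(v))u\otimes\nu,
 \quad u\in M,\ \nu\in N,\ g\in G.
\]
These elements span $M\otimes N$ by \eqref{eq:unit}.
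\end{proof}

\subsection{Affine models of homogeneous spaces}

Non-reduced subgroups occur in positive characteristic, so we work with
group schemes; see \cite{DG} for the facts on quotients and descent used
here. The letter $T$ denotes a commutative unital $\Bbbk$-algebra, and
$Y_T=T\otimes Y$ for a space $Y$. A point $\kappa\in G(T)$ gives an
automorphism $R_\kappa$ of the $T$-algebra $H_T$,
$(R_\kappa h)(x)=h(x\kappa)$, which commutes with all $L_g$. For a $G$-stable
subspace $U\subseteq H$ define
\[
 \St(U)(T)=\{\kappa\in G(T)\mid R_\kappa f=f \text{ for all } f\in U\}.
\]
Since $U$ is $G$-stable, the condition amounts to $f(\kappa)=f(e)$ for all
$f\in U$. Thus $\St(U)$ is a closed subgroup scheme of $G$, and finitely many
of these equations define it.

\begin{defn}
Let $K$ be a closed subgroup scheme of $G$. A {\em model\/} of $G/K$ is a
finitely generated unital $G$-stable subalgebra $A\subseteq H$ with
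$\St(A)=K$.
\end{defn}

For a model $A$, the map $G\to X=\Spec A$ is the orbit map of a point with
dense orbit and with scheme-theoretic stabilizer $K$. The orbit is therefore
open in $X$ and isomorphic to $G/K$, and $G$ is a faithfully flat $K$-torsor
over it. The radical ideal $J\subseteq A$ of the complement of the orbit is
the {\em boundary ideal\/} of the model. It is nonzero and $G$-stable.

A model exists if and only if $G/K$ is quasi-affine: in that case
$\St(H^K)=K$, and any sufficiently large finitely generated unital
$G$-stable subalgebra of $H^K$ will do. If $G/K$ is affine, then $A=H^K$ is a
model with $J=A$.

\begin{lem}\label{lem:descent}
Let $A$ be a model of $G/K$ with boundary ideal $J$. Let $D$ be an $H$-module
with a linear action of $K$ such that $\kappa(hd)=(R_\kappa h)\,\kappa d$.

{\rm 1.} The map $H\otimes_AD^K\to D$ is bijective.

{\rm 2.} If $D'\subseteq D^K$ is an $A$-submodule with $HD'=D$, then for
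every $d\in D^K$ there is $m\ge1$ such that $J^md\subseteq D'$.
\end{lem}

\begin{proof}
For $f\in J$ the affine open set $\Spec A_f$ lies in $G/K$, so
$\Spec H_f\to\Spec A_f$ is a $K$-torsor. Invariants commute with
localization at $f$, and faithfully flat descent gives
$H_f\otimes_{A_f}(D^K)_f\simeq D_f$. Since $HJ=H$, this proves~1.

Under the assumption of~2, it follows that $H\otimes_A(D^K/D')=0$. By
faithful flatness, $(D^K/D')_f=0$ for all $f\in J$. It remains to recall that
$J$ is finitely generated.
\end{proof}

\subsection{Traces of conformal endomorphisms}

Define a linear map $\tr:\Cend M\to H$ by $\tr(u\otimes\nu)=\nu(u)$; then
$\tr(ha)=h\tr a$. In this section and the next one, $C\subseteq\Cend M$ is
irreducible, $HC=M\otimes N$, and
\[
 V_C=\sum_{g\in G}L_g(\tr C)\subseteq H .
\]
This is a nonzero $G$-stable subspace. We first show that $C$ contains
nonzero elements which stay in $C$ when multiplied by products of traces.

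Below, $F$ runs over the function fields of the components of $G$. For a
finitely generated $H$-module $P$, we say that $f\in H$ is the trace of
$s\in\End_HP$ if, for every $F$, the image of $f$ in $F$ is the trace of $s$
on $P_F=F\otimes_HP$. The next lemma is the form of Razmyslov's argument
that we need.

\begin{lem}\label{lem:capelli}
Let $P\ne0$ be a finitely generated $H$-module and $P'\subseteq P^*$ a total
submodule. Let $S\subseteq\End_HP$ be a $\Bbbk$-subalgebra, not necessarily
unital, such that $HS$ contains all maps $v\mapsto\nu(v)u$ with $u\in P$,
$\nu\in P'$. Then there is a nonzero subspace $I\subseteq S$ such that
$ff'I\subseteq I$ whenever $f,f'\in H$ are traces of elements of~$S$.
\end{lem}

\begin{proof}
A finite set of generators of $P'$ embeds $P$ into a free module. Hence $P$
embeds into $\prod_FP_F$, and $P'$ spans the dual of each $P_F$.
Consequently $S$ spans $\End_FP_F$ over $F$. Let $r=\max_F\dim_FP_F$ and
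$q=r^2$. Consider the Capelli polynomial
\[
 c(X_1,\dots,X_q;Y)=\sum_{\sigma\in S_q}\sgn(\sigma)\,
 Y_0X_{\sigma(1)}Y_1\cdots X_{\sigma(q)}Y_q ,
\]
and let $I$ be the span of its values on $S$. If $X_l=e_{i_lj_l}$ runs over
all matrix units of size $r$, and $Y_l=e_{j_li_{l+1}}$ with
$j_0=i_{q+1}=1$, then $c=e_{11}$. By multilinearity, $I\ne0$.

For $s,s'\in\End_FP_F$ the operator $X\mapsto sXs'$ has trace
$\tr s\,\tr s'$. Therefore
\[
 \sum_{l=1}^q c(X_1,\dots,sX_ls',\dots,X_q;Y)
 =\tr s\,\tr s'\;c(X_1,\dots,X_q;Y)
\]
in $\End_FP_F$. Indeed, if $\dim P_F=r$, then $c$ is an alternating function
of $q$ vectors of a $q$-dimensional space; if $\dim P_F<r$, both sides
vanish. As this holds for every $F$, we obtain $ff'I\subseteq I$.
\end{proof}

Applied to $C(e)$, the lemma only accounts for $\tr C$. To reach the
translates of traces, we apply it to several shifted copies of $M$ at once.

\begin{prop}\label{prop:conductor}
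Let $V\subseteq V_C$ be a finite-dimensional $G$-stable subspace, and let $A$
be the unital algebra generated by $V^2$. Then
$C_A=\{a\in C\mid Aa\subseteq C\}$ is a nonzero ideal of $C$.
\end{prop}

\begin{proof}
Since $A$ is $G$-stable, $C_A$ is an ideal by \eqref{eq:second}. Choose
$g_1,\dots,g_p\in G$ such that $V\subseteq\sum_iL_{g_i}^{-1}(\tr C)$. Let
$P_i$ be the space $M$ with the action $h*u=(L_{g_i}h)u$, and let
$P=P_1\oplus\dots\oplus P_p$. For $a\in\Cend M$ the operator
$a(g_j^{-1}g_i)$ is an $H$-linear map $P_j\to P_i$. Also,
\[
 C(g_j^{-1}g_i)\,C(g_l^{-1}g_j)\subseteq C(g_l^{-1}g_i).
\]
So the $p\times p$ matrices whose $(i,j)$-entry lies in $C(g_j^{-1}g_i)$ form
a subalgebra $S\subseteq\End_HP$. The maps $L_{g_j}^{-1}\circ\nu$,
$\nu\in N$, form a total submodule of $P_j^*$, and
\[
 (u\otimes\nu)(g_j^{-1}g_i)\,v=\bigl(L_{g_j}^{-1}\nu(v)\bigr)*u,
 \quad u\in P_i,\ v\in P_j .
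\]
Since $HC=M\otimes N$, Lemma~\ref{lem:capelli} applies to $S$. The same
formula shows that the trace of $a(e)$ on $P_i$ is $L_{g_i}^{-1}(\tr a)$.
Hence each $f\in V$ is the trace of a diagonal element of $S$, and we get a
subspace $0\ne I\subseteq S$ with $A*I\subseteq I$.

Let $a(z)$, with $a\in C$ and $z=g_j^{-1}g_i$, be a nonzero $(i,j)$-entry of
a matrix from $I$. Since $L_{g_i}A=A$, we have $A\,a(z)\subseteq C(z)$. By
\eqref{eq:tensor}, $a\oo{z}HC\ne0$, so $a\oo{z}b\ne0$ for some $b\in C$.
Given $f\in A$, write $fa(z)=a'(z)$ with $a'\in C$. Then
$f(a\oo{z}b)=a'\oo{z}b\in C$. Thus $a\oo{z}b\in C_A$.
\end{proof}

\begin{lem}\label{lem:tau}
For every $\kappa\in\St(V_C^2)(T)$ there is a $T$-linear bijection $\tau$ of
$(HC)_T$ such that $\tau(ha)=(R_\kappa h)a$ for $h\in H_T$, $a\in C$.
\end{lem}

\begin{proof}
Suppose $\sum_ih_ia_i=0$, where $h_i\in H$, $a_i\in C$. We must show that
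$b=\sum_i(R_\kappa h_i)a_i$ is zero; the inverse of $\tau$ will then come
from $\kappa^{-1}$. For $c,c'\in C$ and $g\in G$, the function
$\tr c'\,\tr(a_i\oo{g}c)$ is fixed by $R_\kappa$. Hence
\[
 \tr c'\,\tr(b\oo{g}c)
 =R_\kappa\Bigl(\tr c'\,\tr\Bigl(\Bigl(\sum_ih_ia_i\Bigr)\oo{g}c\Bigr)\Bigr)=0 .
\]
Write $b=\sum_jt_j\otimes b_j$, where $b_j\in HC$ and the $t_j\in T$ are
linearly independent. Then $\tr c'\,\tr(b_j\oo{g}c)=0$ for $c,c'\in C$, and
by \eqref{eq:second} for $c,c'\in HC$ as well. Taking $c'=b_j\oo{g}c$ gives
$\tr(b_j\oo{g}c)=0$, because $H$ is reduced. For $c=u\otimes\nu$ with
$\nu\in N$, this reads $\nu(b_j(g)u)=0$. Since $N$ is total, $b_j=0$.
\end{proof}

\subsection{Semilinear symmetries}

Let $\mathcal G_M(T)$ be the group of pairs $\gamma=(\kappa,\rho)$, where
$\kappa\in G(T)$ and $\rho$ is a $T$-linear bijection of $M_T$ which is
{\em $\kappa$-semilinear\/}: $\rho(hu)=(R_\kappa h)\rho(u)$. It acts on
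$M_T$ by $\rho$, on $(M^*)_T=\Hom_{H_T}(M_T,H_T)$ by
$\nu\mapsto R_\kappa\nu\rho^{-1}$, and hence on $(\Cend M)_T$. On
decomposable tensors one checks that
\begin{equation}\label{eq:action}
 (\gamma a)(g)=\rho\,a(g)\rho^{-1},\qquad
 \gamma(ha)=(R_\kappa h)\,\gamma a,\qquad
 \tr(\gamma a)=R_\kappa(\tr a).
\end{equation}
By the first formula, $\gamma$ preserves the conformal algebra structure.

\begin{defn}
Let $K\subseteq G$ be a closed subgroup scheme. A {\em symmetry group of $M$
over $K$} is a subgroup functor $\Gamma\subseteq\mathcal G_M$ which is an
affine group scheme of finite type, and for which
$(\kappa,\rho)\mapsto\kappa$ gives an exact sequence
\[
 1\to\Gm\to\Gamma\to K\to1 ,
\]
where $\Gm$ is the group of scalar transformations.
\end{defn}

Scalars act trivially on $\Cend M$, so $\Gamma$ acts there through $K$.
Denote by $\Gamma_C(T)$ the group of all $\gamma\in\mathcal G_M(T)$ that fix
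every element of $C$.

\begin{prop}\label{prop:group}
The functor $\Gamma_C$ is a symmetry group of $M$ over $K_C=\St(V_C)$.
Moreover, $K_C=\St(V_C^2)$.
\end{prop}

\begin{proof}
A $T$-linear endomorphism of $M_T$ commuting with $W$ is a scalar from $T$:
restrict it to $M$, expand it in a basis of $T$, and use $\End_WM=\Bbbk$.
Hence the kernel of $\Gamma_C\to G$ is $\Gm$. By \eqref{eq:action}, the
image lies in $\St(V_C)$, which is contained in $K=\St(V_C^2)$.

Take $T=\Bbbk[K]$, let $\kappa\in K(T)$ be the universal point, and let
$\tau$ be given by Lemma~\ref{lem:tau}. By \eqref{eq:second}, $\tau$ commutes
with the operators $b\mapsto a\oo{g}b$, $a\in C$, that is, with the action of
$a(g)$ on the first factor of $M_T\otimes N$. Fix a $\Bbbk$-basis
$\nu_1,\nu_2,\dots$ of $N$. Write
\[
 \tau(u\otimes\nu_1)=\sum_i\rho_i(u)\otimes\nu_i,\quad u\in M_T,
\]
and let $\rho_i'(u)$ be the coefficient of $\nu_1$ in
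$\tau^{-1}(u\otimes\nu_i)$. The maps $\rho_i$ are $\kappa$-semilinear, the
maps $\rho'_i$ are $\kappa^{-1}$-semilinear, and all of them commute with
every $C(g)$. Only finitely many $\rho_i$ are nonzero, since $M$ is finitely
generated.

The products $t_i=\rho'_i\rho_i$ and $s_i=\rho_i\rho'_i$ commute with $W$, so
they belong to $T$. We have $\sum_it_i=1$ because $\tau^{-1}\tau=1$, and
$s_it_i=\rho_i'\rho_i\rho_i'\rho_i=t_i^2$. Over $T[t_i^{-1}]$ we thus have
$s_i=t_i$, the map $\rho_i$ is invertible, and $(\kappa,\rho_i)$ is a point
of $\Gamma_C$.

So $\Gamma_C\to K$ has sections over the open sets $\Spec T[t_i^{-1}]$, which
cover $K$. This gives $K=\St(V_C)$. It also shows that the Zariski sheaf
$\Gamma_C$ is a locally trivial $\Gm$-torsor over $K$, and therefore an
affine scheme of finite type.
\end{proof}

\subsection{Irreducible subalgebras of the conformal algebra $\Cend M$}

\begin{defn}
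An {\em admissible pair\/} $(\Gamma,N)$ for $M$ consists of a symmetry group
$\Gamma$ of $M$ over a subgroup scheme $K$ with quasi-affine $G/K$, and of a
$\Gamma$-stable total submodule $N\subseteq M^*$.
\end{defn}

For such a pair, the invariants $(M\otimes N)^\Gamma$ form a conformal
subalgebra of $\Cend M$. It is stable under the second action of $H^K$.

\begin{thm}\label{thm:main}
Let $G$ be a linear algebraic group and $M$ a nonzero finitely generated
$H$-module. A conformal subalgebra $C\subseteq\Cend M$ is irreducible if and
only if there are an admissible pair $(\Gamma,N)$ and a model of $G/K$, with
boundary ideal $J$, such that
\begin{itemize}
\item[(i)] $C\subseteq(M\otimes N)^\Gamma$;
\item[(ii)] for every $a\in(M\otimes N)^\Gamma$ there is $m\ge1$ with
$J^ma\subseteq C$.
\end{itemize}
The pair is determined by $C$: we have $M\otimes N=HC$, $\Gamma=\Gamma_C$,
and $K=\St(V_C)$. Every admissible pair occurs, for instance for
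$C=(M\otimes N)^\Gamma$.
\end{thm}

\begin{proof}
Let $C$ be irreducible. Take $N$ from Proposition~\ref{prop:dense}, and
$\Gamma=\Gamma_C$, $K=K_C$ from Proposition~\ref{prop:group}. By
\eqref{eq:action}, $HC$ is $\Gamma$-stable, hence so is $N$, and (i) holds.
Since $K=\St(V_C^2)$, there is a finite-dimensional $G$-stable
$V\subseteq V_C$ with $K=\St(V^2)$. The unital algebra $A$ generated by $V^2$
is a model of $G/K$, so the pair is admissible. By
Propositions~\ref{prop:conductor} and \ref{prop:dense}(3), the $A$-submodule
$C_A\subseteq(M\otimes N)^K$ satisfies $HC_A=M\otimes N$. Now (ii) follows
from Lemma~\ref{lem:descent}(2).

Conversely, assume (i) and (ii) for a model $A$, and define $C_A$ as in
Proposition~\ref{prop:conductor}. In (ii) we have $J^ma\subseteq C_A$ and
$HJ^m=H$. Together with Lemma~\ref{lem:descent}(1), this yields
\[
 HC_A=HC=H(M\otimes N)^\Gamma=M\otimes N .
\]
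So $C$ is irreducible by Proposition~\ref{prop:dense}(1), and it determines
$N$.

By (i), $\Gamma\subseteq\Gamma_C$ and $K\subseteq K_C$. Let
$(\kappa,\rho)\in\Gamma_C(T)$. For $f\in A$ and $c\in C_A$ it fixes both $c$
and $fc$, so $(R_\kappa f-f)c=0$. Hence $R_\kappa f-f$ annihilates
$M_T\otimes N$, and thus $M_T$. Expand all elements $R_\kappa f-f$, $f\in A$,
in a basis of $T$. Their coefficients span a $G$-stable subspace of $H$ that
annihilates $M$, and this subspace is zero by \eqref{eq:unit}. Therefore
$\kappa\in\St(A)(T)=K(T)$. We conclude that $K_C=K$. Both $\Gamma$ and
$\Gamma_C$ are extensions of $K$ by the scalars, so they coincide.
\end{proof}

\begin{thm}\label{thm:simple}
An irreducible subalgebra $C\subseteq\Cend M$ with admissible pair
$(\Gamma,N)$ is simple if and only if $G/K$ is affine and
$C=(M\otimes N)^\Gamma$. Thus the simple irreducible subalgebras of $\Cend M$
are in bijection with the admissible pairs for which $G/K$ is affine.
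\end{thm}

\begin{proof}
Suppose that $G/K$ is affine and $C=(M\otimes N)^\Gamma$. Let $I\ne0$ be an
ideal, and let $I'\subseteq I$ be the span of all $a\oo{g}b$ with $a\in C$,
$b\in I$, $g\in G$. By \eqref{eq:second}, $H^KI'=I'$, and by
Proposition~\ref{prop:dense},
\[
 HI'=WI=W(HI)=M\otimes N .
\]
Lemma~\ref{lem:descent}(2) with $A=J=H^K$ gives $I'=C$. So $C$ is simple.

Now let $C$ be simple. Put $Y=V_C^2$, and let $A_\infty\subseteq H^K$ be the
unital algebra generated by $Y$. All the ideals $C_A$ of
Proposition~\ref{prop:conductor} equal $C$, so $A_\infty C=C$. If
$0\ne U\subseteq A_\infty$ is $G$-stable, then $UC$ is an ideal of $C$, and
it is nonzero by \eqref{eq:unit}. Hence $UC=C$. Taking traces and their
translates, we get $UV_C=V_C$, and so
\begin{equation}\label{eq:UY}
 UY=Y .
\end{equation}
In particular, $Y$ is a nonzero ideal of $A_\infty$. Choose a nonzero
finite-dimensional $G$-stable $U\subseteq Y$. Then $U\subseteq YU$, and the
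determinant trick gives $y\in Y$ with $(1-y)U=0$. By \eqref{eq:unit}, $y=1$.

The model built in the proof of Theorem~\ref{thm:main} lies in $A_\infty$.
Applying \eqref{eq:UY} to its boundary ideal, we find $1\in JA_\infty$. So
finitely many functions from $J$ generate the unit ideal of
$\mathcal O(G/K)=H^K$. Their non-vanishing sets in $G/K$ are affine, and
therefore $G/K$ is affine. Finally, for $a\in(M\otimes N)^\Gamma$ and large
$m$, we have $a\in A_\infty J^ma\subseteq A_\infty C=C$.
\end{proof}

\begin{exmp}\label{ex:boundary}
For a nonzero $G$-stable subalgebra $U\subseteq H$, possibly without unit, put
\[
 D(U)=\Span\{h(xy^{-1})f(x)q\mid h\in H,\ f\in U,\ q\in\mathbb M_n(\Bbbk)\}
 \subseteq\Cend_n .
\]
This is a free $H$-module on $U\otimes\mathbb M_n(\Bbbk)$, and all products
of its elements lie in $D(U^2)$. Hence every $H$-submodule $C$ with
$D(U^2)\subseteq C\subseteq D(U)$ is a subalgebra. It is irreducible, because
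$HC=\Cend_n$ by \eqref{eq:unit}.

If $G^\circ$ is not unipotent, there is a nontrivial homomorphism
$\lambda:\Gm\to G$. Right translations by $\lambda$ define a nontrivial
$\mathbb Z$-grading of $H$ by $G$-stable subspaces. Let $U$ be the sum of the
components of positive degree; replacing $\lambda$ with its inverse if
necessary, we have $U\ne0$. Then $1\notin U$ and $U^2\ne U$. So each
submodule of the nonzero free module $D(U)/D(U^2)$ gives an irreducible
subalgebra.
\end{exmp}

\begin{thm}\label{thm:unip}
If $G^\circ$ is unipotent, then the irreducible subalgebras of $\Cend M$ are
exactly the algebras $(M\otimes N)^\Gamma$ for admissible pairs, and all of
them are simple. Otherwise every $\Cend_n$ contains an irreducible subalgebra
which is neither simple nor of this form.
\end{thm}

\begin{proof}
By the Kostant--Rosenlicht theorem, the orbits of a unipotent group on an
affine variety are closed. If $G^\circ$ is unipotent, then $G/K$ is a finite
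union of such orbits in $\Spec A$, for any model $A$. So $G/K=\Spec A$ and
$J=A$, and Theorems~\ref{thm:main} and~\ref{thm:simple} apply.

Otherwise take $C=D(U)$, with $U$ as at the end of Example~\ref{ex:boundary}.
It has the proper nonzero ideal $D(U^2)$, and it does not contain the
identity matrix $E$. Since $V_C=U$, a point $\gamma$ of $\Gamma_C$ satisfies
$fE=\gamma(fE)=f\,\gamma E$ for all $f\in U$. By \eqref{eq:unit},
$\gamma E=E$. Thus $C\ne(HC)^{\Gamma_C}$, and the uniqueness in
Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\begin{exmp}
The following cases show that $K$ may be non-reduced, that $G/K$ may be
non-affine, and that $\Gamma$ need not split for connected $K$.

1) Let $\mathrm{char}\,\Bbbk=p>0$ and $G=\mathbb A^1$. For
$C=\Bbbk[x-y,x^p]\subseteq\Cend_1$ we have $V_C=\Bbbk[x^p]$, so $K$ is the
Frobenius kernel.

2) Let $G=\mathrm{SL}_2$, and let $K$ be the upper unitriangular subgroup.
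The algebra $D(H^K)$ corresponds to $G/K=\mathbb A^2\setminus\{0\}$.

3) Let $G=K=\mathrm{PGL}_n$, $n>1$. The maps
$u(x)\mapsto\gamma u(x\gamma)$, $\gamma\in\mathrm{GL}_n$, form a non-split
symmetry group of $M_n$. Its invariants in $\Cend_n$ are spanned by the
matrices $h(xy^{-1})\,y^{-1}qy$ with $h\in H$, $q\in\mathbb M_n(\Bbbk)$.
\end{exmp}

\subsection{Algebras with a finite faithful representation}

A conformal algebra has a {\em finite faithful representation\/} if it embeds
into $\Cend M$ for a finitely generated $M$. For $G=\mathbb A^1$ and
$\mathrm{char}\,\Bbbk=0$, the structure of such algebras was found
in~\cite{Ko1}.

\begin{lem}\label{lem:series}
For any subalgebra $C\subseteq\Cend M$ there is a finite chain of invariant
submodules from $0$ to $M$ such that $C$ acts on each factor either
irreducibly or by zero.
\end{lem}

\begin{proof}
We use induction on the rank $\sum_F\dim_FM_F$. A module of rank zero has
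zero dual, so by Lemma~\ref{lem:tensor} it has no nonzero conformal
endomorphisms. Put $M^{(0)}=M$ and $M^{(i+1)}=WM^{(i)}$; the action on the
factors of this chain is zero. For some $i$ the rank of $M^{(i)}/M^{(i+2)}$
is zero, and then $M'=M^{(i+1)}$ satisfies $WM'=M'$. If $M'=0$, we are done.
Otherwise choose a maximal proper invariant submodule $M''$ of the Noetherian
module $M'$. The action on $M'/M''$ is nonzero and irreducible. So $M''$ has
smaller rank than $M$, and induction applies.
\end{proof}

\begin{thm}\label{thm:ffr}
{\rm 1.} For any $G$, the simple associative conformal algebras with a finite
faithful representation are, up to isomorphism, the algebras
$(M\otimes N)^\Gamma$, where $M\ne0$ is finitely generated, $(\Gamma,N)$ is
admissible, and $G/K$ is affine.

{\rm 2.} If $G^\circ$ is unipotent, then every associative conformal algebra
with a finite faithful representation has a nilpotent ideal whose quotient is
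a finite direct sum of algebras from part~{\rm 1}.
\end{thm}

\begin{proof}
Let $I_1,\dots,I_s$ be the distinct kernels of the actions of $C$ on the
irreducible factors from Lemma~\ref{lem:series}. Their intersection $R$
(equal to $C$ if $s=0$) acts by zero on all factors, so it is nilpotent.

A simple algebra is generated as an $H$-module by its products, and hence is
not nilpotent. So if $C$ is simple, then $s=1$ and $I_1=0$, and part~1 follows
from Theorem~\ref{thm:simple}.

In part~2, each $C/I_i$ is simple by Theorem~\ref{thm:unip}. Thus $I_j$ maps
onto $C/I_i$ for $j\ne i$. Taking products, we see that the ideal
$\bigcap_{j\ne i}I_j$ has nonzero image in $C/I_i$, and so maps onto it.
Therefore $C/R\simeq\bigoplus_iC/I_i$.
\end{proof}

\subsection{Explicit lists in characteristic zero}

From now on $\mathrm{char}\,\Bbbk=0$, so all group schemes under
consideration are linear algebraic groups. Let $K\subseteq G$ be a closed
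subgroup. Call a locally constant function $\chi:G\times K\to\Bbbk^*$ a
{\em multiplier\/} if
\[
 \chi(x,\kappa)\,\chi(x\kappa,\kappa')\,\chi(x,\kappa\kappa')^{-1}
\]
is independent of $x$ for all $\kappa,\kappa'\in K$. The maps
$u(x)\mapsto t\chi(x,\kappa)u(x\kappa)$, $t\in\Bbbk^*$, $\kappa\in K$, then
form a symmetry group of $M_n$ over $K$. A module of rows $N\subseteq M_n^*$
is stable under this group if and only if it is stable under all $R_\kappa$,
$\kappa\in K$. In that case the algebra of invariants is
\[
 C(K,\chi,N)=\{a\in M_n\otimes N\mid
 \chi(x,\kappa)\,a(x\kappa,y\kappa)=\chi(y,\kappa)\,a(x,y),\ \kappa\in K\}.
\]

\begin{lem}\label{lem:untwisted}
Let $G$ be connected and $G/K$ affine. The algebras $C(K,1,N)$ with total
$K$-stable $N$ are exactly the algebras
\[
 H\cdot B=\Span\{h(xy^{-1})b(y)\mid h\in H,\ b\in B\},
\]
where $B$ is a left ideal of $\mathbb M_n(H^K)$ containing a matrix with
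nonzero determinant.
\end{lem}

\begin{proof}
Let $B_0$ be the left ideal of $\mathbb M_n(H)$ formed by the matrices with
rows in $N$. In the coordinates $(xy^{-1},y)$ we have
$M_n\otimes N=H\otimes B_0$, and $K$ acts on the second factor only. So the
invariants are $H\cdot B$ with $B=B_0^K$. By Lemma~\ref{lem:descent}, the
maps $B_0\mapsto B_0^K$ and $B\mapsto HB$ are inverse bijections between
$K$-stable left ideals of $\mathbb M_n(H)$ and left ideals of
$\mathbb M_n(H^K)$. Finally, $N$ is total if and only if it has rank $n$,
which is the stated condition on $B$.
\end{proof}

\begin{thm}\label{thm:list}
Let $\mathrm{char}\,\Bbbk=0$, and let $G^\circ$ be unipotent. The irreducible
subalgebras of $\Cend_n$ are exactly the algebras
\[
 Q(x)\,C(K,\chi,N)\,Q(y)^{-1},
\]
where $Q\in\mathrm{GL}_n(H)$, $K\subseteq G$ is a closed subgroup, $\chi$ is
a multiplier, and $N\subseteq M_n^*$ is a total $K$-stable submodule. If $G$
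is connected, one may take $\chi=1$.
\end{thm}

\begin{proof}
For any closed $K$, the unipotent group $K\cap G^\circ$ is connected, so it
equals $K^\circ$. Each component of $G/K$ is isomorphic to $G^\circ/K^\circ$,
which is an affine space. In particular, the listed algebras are irreducible
by Theorem~\ref{thm:main}.

Conversely, an irreducible algebra equals $(M_n\otimes N)^\Gamma$ by
Theorem~\ref{thm:unip}, and we have to bring $\Gamma$ to the required form.
The preimage of $K^\circ$ in $\Gamma$ is connected and nilpotent. It is
therefore the direct product of $\Gm$ and of its subgroup $U$ of unipotent
elements, and $U$ is normal in $\Gamma$. The group $\bar\Gamma=\Gamma/U$ is a
central extension of $\bar K=K/K^\circ$ by $\Gm$.

The finite group $\bar K$ acts freely on $G/G^\circ$ from the right. Hence
there is a locally constant map $s:G\to\bar\Gamma$ whose composition $\bar s$
with $\bar\Gamma\to\bar K$ satisfies $\bar s(x\kappa)=\bar s(x)\bar\kappa$.
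For $\gamma=(\kappa,\rho)\in\Gamma$ with image $\bar\gamma\in\bar\Gamma$, put
\[
 \omega(x,\gamma)=s(x)\,\bar\gamma\,s(x\kappa)^{-1}\in\Bbbk^* .
\]
This function is regular on $G\times\Gamma$. It satisfies
$\omega(x,\gamma\gamma')=\omega(x,\gamma)\omega(x\kappa,\gamma')$, and
$\omega(x,t)=t$ for scalars $t$. Consequently the operators
$\omega(\cdot,\gamma)^{-1}\rho$ define a semilinear action of $K$ on $M_n$.

By Lemma~\ref{lem:descent}, $M_n=H\otimes_{H^K}M_n^K$. Since $H$ is
faithfully flat over $H^K$, the module $M_n^K$ is finitely generated and
projective of rank $n$. The ring $H^K$ is a finite product of polynomial
rings, and finitely generated projective modules over a polynomial ring are
free (the Quillen--Suslin theorem \cite{Qu,Su}). So $M_n^K$ has a basis. Its
members are the columns of a matrix $Q\in\mathrm{GL}_n(H)$, and
$Q^{-1}\rho Q=\omega(\cdot,\gamma)R_\kappa$.

Choose a set-theoretic section $\sigma:\bar K\to\bar\Gamma$ and put
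$\chi(x,\kappa)=s(x)\sigma(\bar\kappa)s(x\kappa)^{-1}$. This is a multiplier,
and $\omega(\cdot,\gamma)$ is a constant multiple of $\chi(\cdot,\kappa)$.
Thus $Q^{-1}\Gamma Q$ is the symmetry group defined by $\chi$, and our
algebra is $Q(x)C(K,\chi,NQ)Q(y)^{-1}$. For connected $G$, take $s=1$ and
$\sigma=1$.
\end{proof}

For finite $G$, this is the description from \cite[Theorem~6]{Ko2} in other
parameters. The closed subgroups of $\mathbb A^m$ are its linear subspaces,
so Theorem~\ref{thm:list} and Lemma~\ref{lem:untwisted} give the solution of
\cite[Section~5, Problem~1]{Ko3}.

\begin{cor}
Let $G=\mathbb A^m$ and $\mathrm{char}\,\Bbbk=0$. A subalgebra
$C\subseteq\Cend_n$ is irreducible if and only if, in suitable linear
coordinates on $G$,
\[
 C=Q(x)\,\bigl(\Bbbk[x_1-y_1,\dots,x_m-y_m]\,B\bigr)\,Q(y)^{-1},
\]
where $Q\in\mathrm{GL}_n(\Bbbk[x_1,\dots,x_m])$, $0\le r\le m$, and $B$ is a
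left ideal of $\mathbb M_n(\Bbbk[y_1,\dots,y_r])$ containing a matrix with
nonzero determinant. All these algebras are simple. \qed
\end{cor}

When $m=1$, the values $r=0$ and $r=1$ give the two families of
\cite{BKL,Ko1}. We finish with the other connected group of dimension one.

\begin{cor}
Let $G=\Gm$ and $\mathrm{char}\,\Bbbk=0$. Up to isomorphism, the simple
associative conformal algebras over $G$ with a finite faithful representation
are the subalgebras
\[
 \Bbbk[(x/y)^{\pm1}]\,\mathbb M_n(\Bbbk[y^{\pm d}])\,P\subseteq\Cend_n,
\]
where $n\ge1$, $d\ge0$, $P\in\mathbb M_n(\Bbbk[y^{\pm d}])$, and
$\det P\ne0$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:ffr}(1). Here $K=\{\kappa\mid\kappa^d=1\}$ for some
$d\ge0$, the space $G/K$ is affine, and $H^K=\Bbbk[x^{\pm d}]$ is a principal
ideal domain. The module $M$ is torsion-free because $N$ is total, so
$M\simeq M_n$. Since $K$ is a finite cyclic group or a torus, the extension
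$\Gamma$ splits, and $K$ acts on $M$. By descent, $M^K$ is projective of rank
$n$ over $H^K$, hence free. In a basis of $M^K$, the group $\Gamma$ consists
of the maps $tR_\kappa$. It remains to use Lemma~\ref{lem:untwisted} and the
fact that left ideals of $\mathbb M_n(H^K)$ are principal.
\end{proof}

\end{document}
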